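\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\thin{\{y=0\}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Contact sets and second moments]{Ellipsoidal contact sets in the thin obstacle problem via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Eberle and Yu, of global solutions to the thin obstacle problem with compact contact sets and at most quadratic growth.

One integration in polar coordinates produces a solution for each ellipsoid. For an arbitrary solution, we read off an ellipsoid from the second moments of its Laplacian, and the positivity of the Newtonian energy shows that this ellipsoid is the contact set.
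\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$, and write points of $\R^{d+1}$ as $X=(x,y)\in\R^d\times\R$. A \textit{global solution to the thin obstacle problem} is a continuous function $u$ on $\R^{d+1}$ with
\begin{equation}
\label{TOP}
\begin{cases}
\Delta u\le0 &\text{ in $\R^{d+1}$,}\\
u\ge0 &\text{ on $\thin$,}\\
\Delta u=0 &\text{ in $\R^{d+1}\setminus\Lambda(u)$,}\\
u(x,y)=u(x,-y) &\text{ for all $(x,y)$.}
\end{cases}
\end{equation}
Here the Laplacian is taken in the sense of distributions, and
$$
\Lambda(u):=\{(x,0):u(x,0)=0\}
$$
is the \textit{contact set}. We refer to \cite{PSU} for background. This note concerns the shape of $\Lambda(u)$ when it is compact and $u$ has \textit{at most quadratic growth}:
\begin{equation}
\label{Growth}
|u(X)|\le C(1+|X|^2)\quad\text{ for some $C$ and all $X\in\R^{d+1}$.}
\end{equation}

\medskip

For the classical obstacle problem, compact contact sets with interior points are ellipsoids, by the works of Dive \cite{Di}, DiBenedetto-Friedman \cite{DF} and Friedman-Sakai \cite{FSa}; see also Eberle-Weiss \cite{EW}. For \eqref{TOP}, Eberle, Ros-Oton and Weiss \cite{ERW} showed that a solution with polynomial growth and compact contact set is determined by its polynomial expansion at infinity. Building on this, Eberle and Yu \cite{EY} proved the two theorems below. A \textit{thin ellipsoid} is a closed, solid, $d$-dimensional ellipsoid in $\thin$, with any center and any axes.

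\begin{thm}
\label{Thm1}
Let $d\ge2$, and let $E$ be a thin ellipsoid. Then \eqref{TOP} has a solution $u_E$ that satisfies \eqref{Growth} and
$$
\Lambda(u_E)=E.
$$
Every other solution with these two properties is a positive multiple of $u_E$.
\end{thm}

Conversely, no other shape occurs:

\begin{thm}
\label{Thm2}
Let $d\ge2$, and let $u$ satisfy \eqref{TOP} and \eqref{Growth}. If $\Lambda(u)$ is compact, with non-empty interior relative to $\thin$, then it is a thin ellipsoid.
\end{thm}

Some bound on the growth is needed, as the examples of Fern\'andez-Real and Yu \cite{FRY} show.

\medskip

The proof in \cite{EY} obtains ellipsoidal solutions as limits of normalized solutions to the classical obstacle problem, with compactness coming from monotonicity formulas. To classify, it looks for an ellipsoidal solution with the same \textit{polynomial expansion} as $u$. The polynomial depends on the ellipsoid in a nonlinear way, and inverting this dependence rests on the fixed point argument of \cite{DF}. The same inversion appears in recent work on related problems. Frank et al.\ \cite{FMMRSV} carry it out by a continuity method, Kitano \cite{K} by the Poincar\'e-Miranda theorem, and Siclari-Velichkov \cite{SV} by convex minimization.

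We avoid the inversion altogether. We compare $u$ with the ellipsoidal solution $w$ for which the measures $\Delta u$ and $\Delta w$ have the same \textit{moments} up to order two. Finding $w$ only requires the square root of a covariance matrix. Since $\Delta u-\Delta w$ annihilates all quadratic polynomials, the two expansions drop out of its Newtonian energy, and what is left has the wrong sign unless $\Delta u=\Delta w$. The ellipsoidal solutions themselves come from a direct computation. In particular, we use no result on the classical obstacle problem, no monotonicity formula, no compactness argument and no regularity theory.

\begin{rem}
Several ingredients are old. When $d=2$, the density \eqref{Density} is the contact pressure of Hertz \cite{H}, and computing its potential in polar coordinates about the point of evaluation is standard in contact mechanics \cite{B}. The same density is the equilibrium measure found by Fourier analysis in \cite{FMMRSV}, whose result covers our kernel for $d\le6$. The computation \eqref{Key} is modeled on the usual uniqueness proof for equilibrium measures. Finally, comparing a charge with the uniform ellipsoid that has the same second moments is a familiar device in the physics of particle beams \cite{S}, where that ellipsoid is known to minimize the field energy \cite{HS}. We have not seen this device used to classify contact sets.
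\end{rem}

Sections 2 and 3 contain the notation and two standard facts from potential theory. The solution $u_E$ is constructed in Section 4. In Section 5, we match moments and prove Theorem \ref{Thm2}. The uniqueness in Theorem \ref{Thm1} is deduced in Section 6.

\section{Notation}
We identify the hyperplane $\thin$ with $\R^d$. The $k$-dimensional Hausdorff measure is $\cH^k$, and $\Sph^{k}$ is the unit sphere of $\R^{k+1}$. For $t\in\R$, we set $t_\pm:=\max\{\pm t,0\}$. A \textit{quadratic polynomial} is a polynomial of degree at most two. The class of solutions to \eqref{TOP} and \eqref{Growth} with compact, possibly empty, contact set is denoted by $\cG$.

By a \textit{measure} we mean a finite, non-negative Borel measure with compact support in $\R^{d+1}$. The \textit{Newtonian potential} of a measure $\mu$ is
$$
V_\mu(X):=\int|X-Y|^{1-d}\dd\mu(Y).
$$
It is superharmonic, tends to zero at infinity, and satisfies $-\Delta V_\mu=c_d\,\mu$ with $c_d:=(d-1)\cH^d(\Sph^d)$.

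Each thin ellipsoid can be written as
$$
E=\{x\in\R^d:|A(x-x_0)|\le1\}
$$
for exactly one point $x_0\in\R^d$ and one symmetric, positive definite matrix $A$. We attach to it the density and the measure
\begin{equation}
\label{Density}
\rho_E(x):=\big(1-|A(x-x_0)|^2\big)_+^{1/2},\qquad \mu_E:=\rho_E\,\cH^d|_{\thin}.
\end{equation}
Note that $\supp\mu_E=E$.

\section{Preliminaries}
The first fact is the classical positivity of the Newtonian energy.

\begin{prop}[{\cite[Theorem 1.15]{L}}]
\label{PropEnergy}
If the measures $\mu$ and $\nu$ have bounded potentials, then
$$
\int(V_\mu-V_\nu)\dd(\mu-\nu)\ge0,
$$
with equality only if $\mu=\nu$.
\end{prop}

Indeed, the integral equals $c_d^{-1}\int_{\R^{d+1}}|\nabla(V_\mu-V_\nu)|^2$.

The second fact is the Riesz decomposition of a solution (compare \cite{ERW}).

\begin{lem}
\label{LemRiesz}
For $u\in\cG$, the distribution $\mu:=-c_d^{-1}\Delta u$ is a measure supported in $\Lambda(u)$, and
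$$
u=V_\mu+p\quad\text{ in $\R^{d+1}$}
$$
for a harmonic quadratic polynomial $p$. In particular, $V_\mu$ is continuous and bounded.
\end{lem}

\begin{proof}
By \eqref{TOP}, the distribution $\mu$ is non-negative and supported in the compact set $\Lambda(u)$, so it is a measure. By Weyl's lemma, $u-V_\mu$ agrees almost everywhere with an entire harmonic function $p$. The superharmonic functions $u$ and $V_\mu+p$ agree almost everywhere, hence everywhere. Since $V_\mu\to0$ at infinity, $p$ has at most quadratic growth, and Liouville's theorem applies.
\end{proof}

\section{Solutions with ellipsoidal contact sets}
On the hyperplane $\R^d$, the Newtonian kernel $r^{1-d}$ cancels the Jacobian of polar coordinates. A potential there is thus an average of integrals along lines, and for $\rho_E$ each of these is the area of a half-ellipse. This gives the existence part of Theorem \ref{Thm1}:

\begin{prop}
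\label{PropExistence}
For each thin ellipsoid $E$, there is a harmonic quadratic polynomial $p_E$ such that
$$
u_E:=V_{\mu_E}+p_E
$$
belongs to $\cG$ and satisfies $\Lambda(u_E)=E$.
\end{prop}

\begin{proof}
After a translation, $E=\{|Ax|\le1\}$. The potential
$$
V_{\mu_E}(x,y)=\int_{\R^d}\rho_E(x+z)\,(|z|^2+y^2)^{\frac{1-d}{2}}\dd z
$$
is even in $y$. It is continuous by dominated convergence, because $\rho_E$ is continuous with compact support and $|z|^{1-d}$ is locally integrable in $\R^d$.

\medskip
\noindent\textit{Step 1: The potential on $\thin$.}

For $\theta\in\Sph^{d-1}$, consider the quadratic polynomial
$$
q_\theta(x):=1-|Ax|^2+\frac{(Ax\cdot A\theta)^2}{|A\theta|^2}.
$$
Completing the square in $r$, we have
$$
1-|A(x+r\theta)|^2=q_\theta(x)-\Big(|A\theta|\,r+\frac{Ax\cdot A\theta}{|A\theta|}\Big)^2.
$$
Since $\int_\R(k-s^2)_+^{1/2}\dd s=\frac\pi2k_+$ for every $k\in\R$, polar coordinates $z=r\theta$ give
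\begin{equation}
\label{Polar}
\begin{split}
V_{\mu_E}(x,0)&=\frac12\int_{\Sph^{d-1}}\int_\R\rho_E(x+r\theta)\dd r\dd\cH^{d-1}(\theta)\\
&=\frac\pi4\int_{\Sph^{d-1}}\frac{(q_\theta(x))_+}{|A\theta|}\dd\cH^{d-1}(\theta)
\qquad\text{ for all $x\in\R^d$.}
\end{split}
\end{equation}

\medskip
\noindent\textit{Step 2: The solution and its contact set.}

Dropping the positive part in \eqref{Polar} leaves a quadratic polynomial
$$
Q(x):=\frac\pi4\int_{\Sph^{d-1}}\frac{q_\theta(x)}{|A\theta|}\dd\cH^{d-1}(\theta).
$$
As $\Delta Q$ is a constant, $p_E(x,y):=-Q(x)+\frac12(\Delta Q)\,y^2$ is harmonic. Hence $u_E=V_{\mu_E}+p_E$ is continuous, even in $y$, superharmonic, and harmonic outside $E$, and it satisfies \eqref{Growth}. By \eqref{Polar},
$$
u_E(x,0)=\frac\pi4\int_{\Sph^{d-1}}\frac{(q_\theta(x))_-}{|A\theta|}\dd\cH^{d-1}(\theta)\ge0.
$$
The integrand is continuous in $\theta$, so equality holds exactly when $\min_\theta q_\theta(x)\ge0$. Since $d\ge2$, there is a $\theta$ with $A\theta\perp Ax$, and therefore
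$$
\min_\theta q_\theta(x)=1-|Ax|^2.
$$
Thus $\Lambda(u_E)=E$, and $u_E$ solves \eqref{TOP}.
\end{proof}

\section{Solutions with prescribed moments}
We now turn to an arbitrary solution. The next lemma selects the ellipsoid with which to compare it.

\begin{lem}
\label{LemMoments}
Let $\mu\neq0$ be a measure supported in $\thin$, with $V_\mu$ bounded. Then there are a thin ellipsoid $E$ and $m>0$ such that
\begin{equation}
\label{Moments}
\int P\dd\mu=m\int P\dd\mu_E\quad\text{ for every quadratic polynomial $P$.}
\end{equation}
\end{lem}

\begin{proof}
Denote the barycenter and the covariance matrix of $\mu$ by
$$
x_0:=\frac1{\mu(\R^d)}\int x\dd\mu,\qquad M:=\frac1{\mu(\R^d)}\int(x-x_0)\otimes(x-x_0)\dd\mu.
$$
The matrix $M$ is positive definite. Otherwise $\supp\mu$ lies in an open $(d-1)$-dimensional disk $D$. Then $\int_D|x-z|^{1-d}\dd\cH^{d-1}(x)=\infty$ for each $z\in\supp\mu$, and Tonelli's theorem gives $\int_DV_\mu\dd\cH^{d-1}=\infty$, although $V_\mu$ is bounded.

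For $E=\{|A(x-x_0)|\le1\}$, the substitution $x=x_0+A^{-1}z$ turns $\rho_E$ into the radial function $(1-|z|^2)_+^{1/2}$. So $\mu_E$ has barycenter $x_0$ and covariance matrix $\gamma A^{-2}$, where $\gamma>0$ depends only on $d$. We take
$$
A:=\gamma^{1/2}M^{-1/2}\quad\text{ and }\quad m:=\mu(\R^d)/\mu_E(\R^d).
$$
Then $\mu$ and $m\mu_E$ have the same mass, barycenter and covariance matrix. As both are supported in $\thin$, this is \eqref{Moments}.
\end{proof}

This is all we need for the classification:

\begin{prop}
\label{PropClassification}
Let $u\in\cG$. Either $\Lambda(u)$ contains at most one point, or $u=m\,u_E$ for some thin ellipsoid $E$ and some $m>0$.
\end{prop}

\begin{proof}
Write $u=V_\mu+p$ as in Lemma \ref{LemRiesz}. If $\mu=0$, then $u(\cdot,0)$ is a non-negative quadratic polynomial. Its zero set is empty or an affine subspace. Being compact, it contains at most one point.

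Assume now that $\mu\neq0$. Take $E$ and $m$ from Lemma \ref{LemMoments}, and set
$$
w:=m\,u_E,\qquad\nu:=m\,\mu_E,\qquad P:=p-m\,p_E,
$$
so that $V_\mu-V_\nu=u-w-P$. By \eqref{Moments}, we have $\int P\dd(\mu-\nu)=0$. Moreover, $u=0$ on $\supp\mu$ and $w=0$ on $\supp\nu$, while $u,w\ge0$ on $\thin$. Therefore
\begin{equation}
\label{Key}
\int(V_\mu-V_\nu)\dd(\mu-\nu)=\int(u-w)\dd(\mu-\nu)=-\int u\dd\nu-\int w\dd\mu\le0.
\end{equation}
Proposition \ref{PropEnergy} forces $\mu=\nu$.

It follows that $u-w=P$, and that both $u$ and $w$ vanish on $\supp\mu=E$. A quadratic polynomial that is even in $y$ and vanishes on $E$ is a multiple of $y^2$. Since $P$ is also harmonic, $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The set $\Lambda(u)$ has more than one point, so Proposition \ref{PropClassification} gives $u=m\,u_E$ with $m>0$. By Proposition \ref{PropExistence}, $\Lambda(u)=E$.
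\end{proof}

\section{Uniqueness for a given contact set}
Proposition \ref{PropClassification} identifies the solution as well as its contact set, so uniqueness needs no further argument.

\begin{proof}[Proof of Theorem \ref{Thm1}]
The solution $u_E$ is given by Proposition \ref{PropExistence}. Suppose that $v$ satisfies \eqref{TOP} and \eqref{Growth}, with $\Lambda(v)=E$. By Proposition \ref{PropClassification}, $v=m\,u_F$ for some thin ellipsoid $F$ and some $m>0$. Then $F=\Lambda(v)=E$, and so $v=m\,u_E$.
\end{proof}

\end{document}
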